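\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title[Normalized solutions and the Bahri-Lions problem]{Normalized solutions and the Bahri-Lions problem on the $3$-torus, without growth restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J91, secondary 35Q55, 35B10, 11P21}
\keywords{Normalized solutions, perturbation from symmetry, Sobolev-supercritical growth, spatial averaging, rational points near curves}

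\begin{document}

\begin{abstract}
We study the equation $-\Delta u=\lambda u+f(x,u)$ on the cubic $3$-torus for nonlinearities which are neither odd in $u$, nor symmetric in $x$, nor of Sobolev-subcritical growth. First, for every $C^1$ nonlinearity satisfying the Nehari monotonicity condition, we obtain infinitely many classical sign-changing solutions of any prescribed mass. No growth assumption is made. Second, for fixed $\lambda$, we prove that $-\Delta u=\lambda u+|u|^{p-2}u+h(x)$ has infinitely many classical solutions for every smooth $h$ and every $p\ge4$. In this periodic setting, this covers the whole range $4\le p<6$ left open by the method of Bahri and Lions, as well as all critical and supercritical exponents.

The spectral gaps of the Laplacian are bounded here, and there is no continuous parameter with which to avoid resonances. Our solutions are close to plane waves, and we remove the resonances by an arithmetic choice of the integer wave vector. We use congruence obstructions in the first problem, and bounds for rational points near the first band function of a Hill operator in the second.
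\end{abstract}

\maketitle

\section{Introduction}

Let $\T^3:=\R^3/2\pi\Z^3$, with Lebesgue measure normalized to have total volume one. We consider real-valued solutions of
\begin{equation}\label{eq:main}
 -\Delta u=\lambda u+f(x,u)\qquad\text{in }\T^3.
\end{equation}
There are two basic multiplicity problems for such an equation. One may prescribe the \emph{mass} $\|u\|_{L^2}^2=\mu$ and regard the frequency $\lambda$ as an unknown, or one may prescribe $\lambda$. If $f$ is odd, superlinear and Sobolev-subcritical, both problems can be approached by Lusternik-Schnirelmann theory. In this paper we obtain infinitely many solutions of both problems in situations where oddness and subcriticality fail at the same time.

\medbreak
We begin with prescribed mass. On bounded domains, the mass-supercritical results of \cite{DDGS,PV,SZ} require, in the absence of symmetry, that $\mu$ be small. Galant and Weth \cite{GW} reached arbitrary masses by following Nehari-Pankov ground states across large spectral gaps. Their method gives infinitely many solutions of every mass on compact metric graphs, without oddness, and for the equation $\Delta^2u=\lambda u+r(x)|u|^{p-2}u$ on the $2$-torus. For second order equations in dimension $N\ge2$, it gives any finite number of solutions for subcritical $f$ and small masses. More recently, Soave \cite{So} treated all masses for subcritical powers in a ball. Wang and Chang \cite{WC} then did so in any bounded Lipschitz domain, for the odd nonlinearity $|u|^{p-2}u$ with $2+\frac4N\le p\le\frac{2N}{N-2}$. Soave also asked what happens beyond the Sobolev exponent. In that regime, the masses of radial solutions in a ball are bounded \cite{WY}.

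Our first result shows that, on $\T^3$, neither oddness nor any growth restriction is needed.

\begin{thm}\label{thm:mass}
Let $f\in C^1(\T^3\times\R)$ satisfy the following assumption:
\begin{itemize}
\item[(f)] For every $x\in\T^3$, the function $t\mapsto f(x,t)/|t|$ is strictly increasing on $(-\infty,0)$ and on $(0,\infty)$.
\end{itemize}
Then, for every $\mu>0$, there is a sequence of classical solutions $(u_i,\lambda_i)$ of \eqref{eq:main} with $\|u_i\|_{L^2}^2=\mu$ and $\lambda_i\to+\infty$. Moreover,
\[
 \bigl\|u_i-\sqrt{2\mu}\cos(j_i\cdot x+\phi_i)\bigr\|_{L^\infty}\to0
\]
for some $\phi_i\in\R$ and $j_i\in\Z^3$ with $|j_i|\to\infty$. In particular, the solutions are uniformly bounded, and they change sign for large $i$.
\end{thm}

\begin{rem}\label{rem:mass}{\rm
(i) The theorem applies, for instance, to
\[
 f(x,t)=V(x)t+r_+(x)(t^+)^{p-1}-r_-(x)(t^-)^{q-1}
\]
with arbitrary $p,q>2$ and $C^1$ coefficients with $r_\pm>0$. It also applies to nonlinearities of exponential or faster growth. If $f$ does not depend on $x$, one can reduce the problem to an ODE. No such reduction is available for general coefficients.

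(ii) Assumption (f) is used only to ensure that
\begin{equation}\label{eq:delta}
 \delta:=\frac1{2\pi}\int_0^{2\pi}\!\!\int_{\T^3}\partial_tf\bigl(x,\sqrt{2\mu}\cos\theta\bigr)\cos2\theta\intd x\intd\theta
\end{equation}
is nonzero. The conclusion holds for every $f\in C^1(\T^3\times\R)$ and every $\mu>0$ with $\delta\ne0$, even if $f(x,0)\not\equiv0$.}
\end{rem}

\medbreak
We now turn to prescribed frequency. The model problem for the loss of oddness is
\begin{equation}\label{eq:forced}
 -\Delta u=\lambda u+|u|^{p-2}u+h(x).
\end{equation}
Its study, for $\lambda=0$ and Dirichlet conditions in a bounded domain of $\R^N$, goes back to Bahri and Berestycki \cite{BB}, Struwe \cite{St} and Rabinowitz \cite{Ra}. Bahri \cite{Ba} obtained infinitely many solutions for every subcritical $p$ and a residual set of $h$. For a \emph{given} $h$, Bahri and Lions \cite{BL} and Tanaka \cite{Ta} obtained them for $p<\frac{2N-2}{N-2}$. In dimension three this condition reads $p<4$, so it just excludes the cubic equation. The question whether the result extends to all subcritical exponents is known as the Bahri-Lions problem. (See also the preprint \cite{LL}, which announces a minimax approach to non-odd Dirichlet problems.)

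Our second result answers this question on $\T^3$ for smooth $h$, and it is not limited to subcritical exponents. Let $\varphi_0$ be the even solution of $-\varphi''=|\varphi|^{p-2}\varphi$ with minimal period $2\pi$ and $\varphi_0(0)>0$. We put
\[
 \cS_K:=\{j\in\Z^3\mid K\le|j|\le2K\},
\]
and we say that a property holds for \emph{almost all} $j\in\Z^3$ if the number of exceptions in $\cS_K$ is $o(K^3)$ as $K\to\infty$.

\begin{thm}\label{thm:forced}
Let $p\ge4$, $\lambda\in\R$ and $h\in C^\infty(\T^3)$. Then \eqref{eq:forced} has infinitely many classical solutions on $\T^3$. More precisely, for almost all $j\in\Z^3$ there are a solution $u_j$ and a phase $\phi_j\in\R$ with
\[
 \bigl\||j|^{-\frac2{p-2}}u_j-\varphi_0(j\cdot x+\phi_j)\bigr\|_{L^\infty}\le C|j|^{-2},
\]
where $C$ depends only on $p$, $\lambda$ and $h$.
\end{thm}

\begin{rem}{\rm
(i) There is no smallness or genericity assumption on $h$, and no value of $p\ge4$ or of $\lambda$ is excluded. The action of $u_j$ is asymptotic to a positive multiple of $|j|^{2p/(p-2)}$. Comparing sup norms and Fourier coefficients, one sees that $u_j\ne u_{j'}$ for large $j\ne\pm j'$. Hence, for large $E$, there are at least $cE^{3(p-2)/(2p)}$ solutions with action in $[0,E]$.

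(ii) Both proofs use the arithmetic of $\Z^3$ in an essential way. They do not settle the Bahri-Lions problem or the supercritical prescribed mass problem in bounded domains with Dirichlet conditions. Nor do they settle the conjecture made in \cite{GW} on polyharmonic equations in planar domains.}
\end{rem}

Let us explain the approach. Consecutive eigenvalues of $-\Delta$ on $\T^3$ differ by at most $3$, so the large gaps used in \cite{GW} are not available. We start instead from a plane wave with a large wave vector $j$. The linearized operator at this wave has many eigenvalues of size $O(1)$, and we must show that none of them is too small. Such resonances are usually avoided by excluding values of a continuous parameter. This is the case for the solutions close to plane waves constructed by Karpeshina, Kim and Shterenberg \cite{KKS} for the cubic Gross-Pitaevskii equation, which are complex-valued and have a free quasimomentum. In our two problems all continuous parameters are prescribed, and only the integer vector $j$ can be chosen.

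For Theorem~\ref{thm:mass}, we impose congruence conditions on $j$ under which the linearized potential acts on the nearly resonant modes almost as a constant. For a fixed potential, this is the principle of spatial averaging of Mallet-Paret and Sell \cite{MPS}. We need a version of it for potentials which oscillate with the frequency $j$ itself. The remaining resonance is removed by Legendre's three-square theorem.

For Theorem~\ref{thm:forced}, the wave has large amplitude, and the resonances are governed by the first band function of a Hill operator. A resonance between $j$ and a Fourier mode $\xi$ depends only on the Gram matrix of $(j,\xi)$, and it gives a rational point near a strictly convex curve. Counting such points, and then the pairs with a given Gram matrix, we find a spectral gap for almost all $j$. This gap is smaller than the first order effect of $h$. However, that effect shifts the Bloch momentum by half a period, and a second count shows that it does not couple any two nearly resonant modes. The second order effect is smaller than the gap for every $p$.

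\medbreak
Section~\ref{sec:shells} contains the arithmetic needed for Theorem~\ref{thm:mass}, which is proved in Section~\ref{sec:mass}. In Section~\ref{sec:band} we study the spectrum of the linearization at a nonlinear plane wave, and in Section~\ref{sec:forced} we prove Theorem~\ref{thm:forced}.

Throughout, we write
\[
 k:=|j|,\qquad n:=|j|^2,\qquad e_\xi(x):=e^{i\xi\cdot x},\qquad \langle t\rangle:=1+|t|,
\]
and $\|\cdot\|_q$ is the $L^q$-norm. The constants $c,C>0$, and those implied by $O$ and $\ll$, do not depend on $j$ or $K$. They may depend on an arbitrary $\eps>0$ when it appears. We use the elementary bound $r_3(n)\ll n^{1/2+\eps}$ for the number of representations of $n\ge1$ as a sum of three squares. Function spaces are complexified in spectral arguments, but all nonlinear equations are solved in spaces of real functions.

\section{Lattice points in spherical shells}\label{sec:shells}

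For $M\ge1$ and $j\in\Z^3$, let
\[
 \cR_M(j):=\bigl\{\xi\in\Z^3\setminus\{\pm j\}\bigm| \bigl||\xi|^2-n\bigr|\le M\bigr\}.
\]
We call $j$ \emph{$M$-separated} if a relation
\begin{equation}\label{eq:link}
 \xi-\xi'=m+\nu j\qquad\text{with }\xi,\xi'\in\cR_M(j),\ \nu\in\Z,\ m\in\Z^3,\ |m|\le M
\end{equation}
is only possible for $m=0$ and $\nu=0$.

\begin{prop}\label{prop:sep}
Let $M\ge1$ and $\delta\in\R\setminus\{0\}$. Then there is a residue class $\mathcal C=j_0+q\Z^3$, $q\ge1$, such that
\begin{equation}\label{eq:legendre}
 |\xi|^2-|j|^2\ne\delta\qquad\text{for all }j\in\mathcal C,\ \xi\in\Z^3,
\end{equation}
and such that all but $o(K^3)$ elements of $\mathcal C\cap\cS_K$ are $M$-separated.
\end{prop}

\begin{proof}
Suppose that \eqref{eq:link} holds, and put $d:=|\xi|^2-n$ and $d':=|\xi'|^2-n$. For large $j$ we have $|\nu|\le2$, so only finitely many quadruples $(m,\nu,d,d')$ can occur. In Steps 1 and 2 we impose finitely many conditions on $j$ modulo powers of distinct primes. The class $\mathcal C$ is then given by the Chinese remainder theorem.

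\medbreak
\noindent\textit{Step 1: Relations with $m\ne0$.}
Fix such a quadruple and put
\[
 v:=m+\nu j,\qquad y:=\xi+\xi',\qquad b:=d-d',\qquad e:=2(d+d').
\]
Then $y\cdot v=b$ and $|y|^2=4n+e-|v|^2$, so that
\begin{equation}\label{eq:cross}
 |y\times v|^2=|v|^2\bigl(4n+e-|v|^2\bigr)-b^2.
\end{equation}
We first choose a positive integer $\alpha$ and rational numbers $n_0,s_0$ with
\[
 \alpha=|m|^2+2\nu s_0+\nu^2n_0,\qquad \alpha(4n_0+e-\alpha)=b^2,\qquad n_0|m|^2\ne s_0^2.
\]
If $\nu=0$, we take $\alpha=|m|^2$ and a suitable $s_0\in\{0,1\}$. If $\nu\ne0$, the two equations determine $n_0$ and $s_0$ in terms of $\alpha$. As $\alpha\to\infty$, we have $n_0=\alpha/4+O(1)$, while $|s_0|=3\alpha/8+O(1)$ for $|\nu|=1$ and $s_0=O(1)$ for $|\nu|=2$. So every large $\alpha$ will do.

Let $\ell\equiv-1\pmod{4\alpha}$ be a large prime. Then $-\alpha$ is not a square modulo $\ell$. We claim that there exists $j$ with
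\begin{equation}\label{eq:congr}
 |j|^2\equiv n_1:=n_0+\ell,\qquad m\cdot j\equiv s_1:=s_0-\nu\ell/2\pmod{\ell^2}.
\end{equation}
Indeed, we set $j=s_1|m|^{-2}m+j'$ with $j'\cdot m\equiv0$. Then $|j'|^2$ has to equal the unit $n_1-s_1^2|m|^{-2}$. A nondegenerate binary form over $\mathbb F_\ell$ represents every nonzero element, and Hensel's lemma lifts the representation modulo $\ell^2$.

If $j$ satisfies \eqref{eq:congr}, then $|v|^2\equiv\alpha$, and \eqref{eq:cross} gives
\[
 |y\times v|^2\equiv4\alpha\ell\pmod{\ell^2}.
\]
Modulo $\ell$, the vector $y\times v$ is thus an isotropic vector of the plane $v^\perp\subset\mathbb F_\ell^3$. This plane has discriminant $\alpha$, so it is anisotropic. Hence $y\times v\equiv0\pmod\ell$, and $\ell^2$ divides $|y\times v|^2$. This is a contradiction. Therefore \eqref{eq:congr} excludes the given quadruple.

\medbreak
\noindent\textit{Step 2: Condition \eqref{eq:legendre}.}
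We may assume that $\delta\in\Z$. Let
\[
 \mathcal E:=\{4^a(8b+7)\mid a\ge0,\ b\in\Z\}.
\]
By Legendre's theorem, a nonnegative integer is a sum of three squares if and only if it does not belong to $\mathcal E$. Adding a multiple of a sufficiently high power of $2$ to a nonzero integer does not affect its membership in $\mathcal E$.

There is a positive integer $n_*\notin\mathcal E$ with $n_*+\delta\in\mathcal E$. Indeed, if $-\delta\notin\mathcal E$, we take $n_*=7\cdot4^a-\delta$ with $a$ large. If $-\delta=4^a(8b+7)$, we take $n_*=6\cdot4^a$. Writing $n_*=|j_*|^2$, we obtain \eqref{eq:legendre} for all $j$ congruent to $j_*$ modulo a high power of $2$.

\medbreak
\noindent\textit{Step 3: Relations with $m=0$.}
We show that these occur for only $O(K^{2+\eps})$ vectors $j\in\cS_K$. Exchanging $\xi$ and $\xi'$, we may assume that $\nu\in\{1,2\}$.

If $\nu=2$, then $\xi=z+j$ and $\xi'=z-j$ with $z\ne0$. Moreover, $2|z|^2=d+d'$ and $4z\cdot j=d-d'$. So $j$ lies on one of finitely many planes.

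If $\nu=1$, then $2\xi\cdot j=n+d-d'$. Let $\omega:=e^{2\pi i/3}$. The vector $z:=\xi+\omega j\in\Z[\omega]^3$ determines $j$ and has size $O(K)$. Since $1+\omega+\omega^2=0$, it satisfies
\[
 z_1^2+z_2^2+z_3^2=d+\omega(d-d').
\]
There are $O(K^2)$ choices of $z_3$, and each of them fixes $\beta:=z_1^2+z_2^2$. If $\beta=0$, then $z_1=z_2=0$ because $i\notin\mathbb Q(\omega)$. Otherwise, $(z_1,z_2)$ is determined by $z_1+iz_2$. This number divides $\beta$ in the ring of integers of $\mathbb Q(\omega,i)$, and all its conjugates are $O(K)$. The ideal $(\beta)$ has $O(K^\eps)$ divisors. Since the unit group has rank one, each of them has $O(\log K)$ generators of the required size. The claim follows.
\end{proof}

\section{Solutions with prescribed mass}\label{sec:mass}

\subsection{Setup}
We fix $\mu>0$ and put $A:=\sqrt{2\mu}$. We first check the condition of Remark~\ref{rem:mass}(ii).

\begin{lem}\label{lem:delta}
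If (f) holds, then the number $\delta$ in \eqref{eq:delta} is positive.
\end{lem}

\begin{proof}
The function $G(t):=\frac1{2t}\int_{\T^3}(f(x,t)-f(x,-t))\intd x$ is of class $C^1$ and strictly increasing on $(0,\infty)$, and it is bounded near $0$. By symmetry, and by an integration by parts in the first summand,
\begin{align*}
 \delta&=\frac2\pi\int_0^{\pi/2}\bigl(G(A\cos\theta)+A\cos\theta\,G'(A\cos\theta)\bigr)\cos2\theta\intd\theta\\
 &=\frac{2A}\pi\int_0^{\pi/2}G'(A\cos\theta)\cos^3\theta\intd\theta>0.\qedhere
\end{align*}
\end{proof}

From now on, we only assume that $f\in C^1(\T^3\times\R)$ and $\delta\ne0$. Let $\overline V$ and $\sigma_0$ be the mean values, with respect to $(x,\theta)$, of
\[
 \partial_tf(x,A\cos\theta)\qquad\text{and}\qquad \mu^{-1}f(x,A\cos\theta)A\cos\theta.
\]
An integration by parts shows that $\sigma_0$ is also the mean value of $2\,\partial_tf(x,A\cos\theta)\sin^2\theta$. Hence $\overline V-\sigma_0=\delta$.

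For $j\ne0$ and $\phi\in\R$, we put
\[
 U:=A\cos(j\cdot x+\phi),\qquad V:=\partial_tf(x,U),\qquad V_0:=V-\overline V,\qquad D:=-\Delta-n.
\]
Let $Q$ be the orthogonal projection onto $X:=\{e_j,e_{-j}\}^\perp\subset L^2(\T^3)$. We consider the self-adjoint operator
\[
 L:=Q(D+\sigma_0-V)Q=D-\delta-QV_0Q\qquad\text{in }X,
\]
with domain $X\cap H^2$. All estimates below are uniform in $\phi$. Since
\[
 \sum_{\xi\in\Z^3}\langle|\xi|^2-n\rangle^{-2}=\sum_{s\ge0}r_3(s)\langle s-n\rangle^{-2}\ll n^{3/5},
\]
the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:sup}
 \|w\|_\infty\le Ck^{3/5}\|\langle D\rangle w\|_2\qquad\text{for }w\in H^2(\T^3).
\end{equation}

\subsection{Spatial averaging and a first correction}

\begin{lem}\label{lem:averaging}
There is $M\ge1$ with the following property. If $j$ is $M$-separated and $\delta$ is not an eigenvalue of $D$, then $L$ is invertible, and
\[
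 \|L^{-1}g\|_2\le C\|g\|_2,\qquad \|L^{-1}g\|_\infty\le Ck^{3/5}\|g\|_2\qquad\text{for }g\in X.
\]
\end{lem}

\begin{proof}
Let $\kappa:=\dist(\delta,\Z\setminus\{\delta\})>0$, so that $|D-\delta|\ge\kappa$. Let $B$ be a bound for the function $\partial_tf(x,A\cos\theta)-\overline V$. We approximate this function uniformly, within $\kappa/4$, by a trigonometric polynomial in $(x,\theta)$ without constant term. We then choose $M$ so large that all $x$-frequencies $m$ of this polynomial satisfy $|m|\le M$, and that
\begin{equation}\label{eq:M}
 \tfrac34\kappa\,(M-|\delta|-B)>B^2.
\end{equation}
Let $P$ be the projection onto the span of $\{e_\xi\mid\xi\in\cR_M(j)\}$, and let $P':=Q-P$. Since $j$ is $M$-separated, the polynomial does not contribute to $PV_0P$. So $\|PV_0P\|\le\kappa/4$. Applying $P$ and $P'$ to $Lw$, we get
\begin{align*}
 \|Lw\|_2&\ge\tfrac34\kappa\|Pw\|_2-B\|P'w\|_2,\\
 \|Lw\|_2&\ge(M-|\delta|-B)\|P'w\|_2-B\|Pw\|_2.
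\end{align*}
By \eqref{eq:M}, it follows that $\|w\|_2\le C\|Lw\|_2$, and then that $\|\langle D\rangle w\|_2\le C\|Lw\|_2$. We conclude by self-adjointness and \eqref{eq:sup}.
\end{proof}

To compensate for the loss $k^{3/5}$, we correct $U$ once by hand.

\begin{lem}\label{lem:w0}
For almost all $j$ the following holds. If $\delta$ is not an eigenvalue of $D$, then $w_0:=(D-\delta)^{-1}Qf(x,U)$ satisfies
\[
 \|w_0\|_2\le Ck^{-5/8},\qquad\|w_0\|_\infty\le Ck^{-1/3}\qquad\text{for all }\phi\in\R.
\]
\end{lem}

\begin{proof}
We have $|D-\delta|\ge c\langle D\rangle$. Write $f(x,A\cos\theta)=\sum_\nu g_\nu(x)e^{i\nu\theta}$. Since $f$ is of class $C^1$,
\[
 \sum_{\nu,m}(1+\nu^2+|m|^2)|\hat g_\nu(m)|^2<\infty,
\]
and in particular $\sum_\nu\|g_\nu\|_2<\infty$. We split
\[
 f(x,U)=\sum_\nu e^{i\nu\phi}\sum_m\hat g_\nu(m)e_{m+\nu j}
\]
into three parts.

The terms with $|m|>\langle\nu\rangle k/8$ have total $L^2$-norm at most
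\[
 \frac8k\sum_\nu\frac{\|\nabla g_\nu\|_2}{\langle\nu\rangle}\le\frac Ck.
\]
By \eqref{eq:sup}, they contribute $O(k^{-1})$ to $\|w_0\|_2$ and $O(k^{-2/5})$ to $\|w_0\|_\infty$.

The terms with $|m|\le\langle\nu\rangle k/8$ and $\nu\ne\pm1$ have bounded total $L^2$-norm, and their frequencies satisfy $\bigl||\xi|^2-n\bigr|\ge n/2$. The sum of $(|\xi|^2-n)^{-2}$ over all such $\xi$ is $O(k^{-1})$. So these terms contribute $O(k^{-2})$ and $O(k^{-1/2})$, respectively.

The terms with $\nu=\pm1$ and $m=0$ are annihilated by $Q$. By complex conjugation, it thus remains to bound the $\ell^2$- and $\ell^1$-norms of
\[
 a_m(j):=\frac{|\hat g_1(m)|}{\langle|m|^2+2m\cdot j\rangle},\qquad 0<|m|\le K,
\]
for $j\in\cS_K$. By H\"older's inequality,
\[
 \sum_m|\hat g_1(m)|^{3/2}<\infty,\qquad \sum_{|m|\le K}|\hat g_1(m)|\le CK^{1/2}.
\]
If we vary a coordinate of $j$ for which the corresponding coordinate of $m$ is nonzero, then $|m|^2+2m\cdot j$ takes distinct integer values. Therefore
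\[
 K^{-3}\sum_{j\in\cS_K}\sum_ma_m(j)^{3/2}\le\frac CK,\qquad
 K^{-3}\sum_{j\in\cS_K}\sum_ma_m(j)\le\frac{C\log K}{K^{1/2}}.
\]
By Markov's inequality, all but $o(K^3)$ vectors $j\in\cS_K$ satisfy
\[
 \|a(j)\|_{\ell^2}\le\|a(j)\|_{\ell^{3/2}}\le K^{-5/8}\qquad\text{and}\qquad\|a(j)\|_{\ell^1}\le K^{-1/3}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mass}}
A residue class has positive density. So, by Proposition~\ref{prop:sep}, the estimates of Lemmas~\ref{lem:averaging} and~\ref{lem:w0} hold simultaneously for arbitrarily large $j$. We consider such a $j$.

For small $w\in X\cap H^2$, we put
\[
 \beta(w):=\Bigl(1-\frac{\|w\|_2^2}\mu\Bigr)^{1/2},\qquad u:=\beta(w)U+w,\qquad
 \sigma(w):=\frac{\langle f(x,u),U\rangle_{L^2}}{\beta(w)\mu}.
\]
Then $\|u\|_2^2=\mu$. Approximation by trigonometric polynomials shows that $\sigma(0)\to\sigma_0$ as $k\to\infty$. We first solve
\begin{equation}\label{eq:range}
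 Dw+\sigma(w)w-Qf(x,u)=0.
\end{equation}
This equation reads $Lw=Qf(x,U)+R(w)$, where
\[
 R(w):=(\sigma_0-\sigma(w))w+Q\bigl(f(x,u)-f(x,U)-Vw\bigr).
\]
Clearly $R(0)=0$. On the set $\{\|w\|_\infty\le k^{-1/50}\}$, and with respect to the $L^2$-norm, $\beta$ has Lipschitz constant $o(1)$ and $\sigma$ has Lipschitz constant $O(1)$. Since $\partial_tf$ is uniformly continuous on bounded sets, it follows that
\begin{equation}\label{eq:lip}
 \|R(w)-R(w')\|_2\le o(1)\|w-w'\|_2
\end{equation}
on this set, as $k\to\infty$.

With $w=w_0+L^{-1}g$, equation \eqref{eq:range} becomes
\[
 g=QV_0w_0+R(w_0+L^{-1}g).
\]
If $\|g\|_2\le C_1k^{-5/8}$, then $\|w\|_\infty=O(k^{-1/40})$ by Lemmas~\ref{lem:averaging} and~\ref{lem:w0}. So, for a suitable $C_1$ and all large $k$, the right-hand side is a contraction of this ball of $X$. We obtain a solution $w_\phi$ of \eqref{eq:range} which is continuous and $2\pi$-periodic in $\phi$. The left-hand side of \eqref{eq:range} is a $C^1$ map of $(\phi,w)$. Its derivative $L-R'(w_\phi)$ is invertible by \eqref{eq:lip}. Hence $\phi\mapsto w_\phi\in H^2$ is of class $C^1$.

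Let $u_\phi$ be the corresponding function, let $\lambda_\phi:=n-\sigma(w_\phi)$, and let $Z:=\partial_\phi U$. By \eqref{eq:range} and the definition of $\sigma$,
\[
 -\Delta u_\phi-\lambda_\phi u_\phi-f(x,u_\phi)=\vartheta(\phi)Z
\]
for some $\vartheta(\phi)\in\R$. Put $F(x,t):=\int_0^tf(x,s)\intd s$. Since the mass of $u_\phi$ is constant and $Z$ is orthogonal to $U$ and to $X$, we have
\[
 \frac{\mathrm d}{\mathrm d\phi}\int_{\T^3}\Bigl(\frac12|\nabla u_\phi|^2-F(x,u_\phi)\Bigr)\intd x
 =\vartheta(\phi)\langle Z,\partial_\phi u_\phi\rangle_{L^2}=\vartheta(\phi)\beta(w_\phi)\mu.
\]
The left-hand side is the derivative of a periodic function, so it vanishes at some $\phi$. For this value, $(u_\phi,\lambda_\phi)$ solves \eqref{eq:main}, and $u_\phi\in C^2$ by elliptic regularity. Finally, $\lambda_\phi=n+O(1)$ and $\|u_\phi-U\|_\infty=O(k^{-1/40})$. This proves Theorem~\ref{thm:mass} and Remark~\ref{rem:mass}(ii). \qed

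\section{The linearization at a nonlinear plane wave}\label{sec:band}

\subsection{Setup}
The notation of Section~\ref{sec:mass} is no longer used. We fix $p\ge4$ and $\lambda\in\R$, and we put
\[
 g(t):=|t|^{p-2}t,\qquad \gamma:=\frac1{p-2}\le\frac12,\qquad\eta:=\frac\gamma4,\qquad
 \tau:=\frac\lambda n,\qquad\zeta:=k^{-2-2\gamma}.
\]
Note that $g\in C^3(\R)$. With $u=k^{2\gamma}v$, equation \eqref{eq:forced} becomes
\begin{equation}\label{eq:scaled}
 \cF(v):=-k^{-2}\Delta v-\tau v-g(v)=\zeta h.
\end{equation}
We call a function $\psi$ \emph{antiperiodic} if $\psi(\theta+\pi)=-\psi(\theta)$.

We recall some Floquet theory, see \cite[Chapters 2 and 3]{Ea}. Let $W$ be continuous and $\pi$-periodic, and let $E_1(s)\le E_2(s)\le\dots$ be the eigenvalues of
\[
 H(s):=(-i\partial_\theta+s)^2-W\qquad\text{on $\pi$-periodic functions.}
\]
The functions $E_l$ are even and $2$-periodic, and $\max E_l\le\min E_{l+1}$. On $(0,1)$ we have $E_1'>0$ and $E_2'<0$. The numbers $E_l(1)$ are the antiperiodic eigenvalues of $-\partial_\theta^2-W$, and an antiperiodic eigenfunction with exactly one zero in $[0,\pi)$ belongs to $E_1(1)$ or $E_2(1)$. If $E_1(1)<E_2(1)$, then $E_2''(1)>0$.

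Take first $W=g'(\varphi_0)$. The functions $\varphi_0$ and $\varphi_0'$ are antiperiodic. The latter belongs to the kernel of $-\partial_\theta^2-W$ and has exactly one zero in $[0,\pi)$. Moreover,
\[
 \int_0^\pi\bigl(\varphi_0'^2-W\varphi_0^2\bigr)\intd\theta=-(p-2)\int_0^\pi|\varphi_0|^p\intd\theta<0.
\]
Hence $E_1(1)<0=E_2(1)$, and the antiperiodic kernel is spanned by the odd function $\varphi_0'$. For small $|\tau|$, the implicit function theorem therefore gives an even antiperiodic solution $\varphi=\varphi_\tau$ of
\[
 -\varphi''=\tau\varphi+g(\varphi),\qquad \varphi_\tau=\varphi_0+O(\tau)\ \text{ in }C^2.
\]
From now on we take $W=W_\tau:=\tau+g'(\varphi_\tau)$, which is a $C^2$ function of $\tau$ in the sup norm. We write $E_l(s,\tau)$ when the dependence on $\tau$ matters, and we define
\[
 T(s,\tau):=s^2-E_1(s,\tau).
\]

\begin{lem}\label{lem:bands}
The function $T$ and all its $s$-derivatives are of class $C^2$ in $(s,\tau)$ for small $|\tau|$. Moreover, there is $c\in(0,1)$ such that, for all $s\in\R$ and small $|\tau|$:
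\begin{itemize}
\item[(i)] $E_1(s)\le-c$, \ $E_2(s)\ge c\dist(s,1+2\Z)^2$ \ and \ $E_3(s)\ge c$;
\item[(ii)] $|E_1(s+1)-E_1(s)|\ge c\dist(s,\frac12+\Z)$;
\item[(iii)] $c\le\partial_s^2T(s,\tau)\le1/c$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\varphi_\tau'$ lies in the kernel of $-\partial_\theta^2-W_\tau$, the relation $E_1(1)<0=E_2(1)$ persists for small $|\tau|$. So $E_1(s)$ is simple for all $s$ and depends analytically on $(s,W)$. The same holds for $E_2(s)$ near $s=1$. This gives the regularity statement, and (i) follows from the facts recalled above.

For $s\in[0,1]$ we have $E_1(s+1)-E_1(s)=E_1(1-s)-E_1(s)$. This function is strictly decreasing and has a simple zero at $\frac12$, which gives (ii).

Finally, let $\psi_l$ be orthonormal eigenfunctions of $H(s)$. Second order perturbation theory gives the classical formula
\[
 \partial_s^2T=2-E_1''=8\sum_{l\ge2}\frac{|\langle\psi_1',\psi_l\rangle_{L^2}|^2}{E_l-E_1}.
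\]
The sum vanishes only if $\psi_1'$ is a multiple of $\psi_1$, which would force $W$ to be constant. Since $\partial_s^2T$ is periodic in $s$, we obtain (iii).
\end{proof}

We now put
\[
 \Phi(x):=\varphi(j\cdot x),\qquad Z(x):=\varphi'(j\cdot x),\qquad L:=\cF'(\Phi)=-k^{-2}\Delta-W(j\cdot x).
\]
Then $\cF(\Phi)=0$ and $LZ=0$. For $\xi\in\Z^3$, let $X_\xi$ be the closed span of the functions $e_{\xi+2\nu j}$, $\nu\in\Z$. As $\xi$ runs through $\Z^3/2j\Z$, these spaces form an orthogonal decomposition of $L^2(\T^3)$ which reduces $L$. On $X_\xi$, the operator $L$ is unitarily equivalent to $H(s_\xi)+t_\xi$, where
\[
 s_\xi:=\frac{\xi\cdot j}n,\qquad t_\xi:=\frac{|\xi|^2}n-s_\xi^2=\frac{\dist(\xi,\R j)^2}n\ge0.
\]
Its eigenvalues there are $\Lambda_l(\xi):=E_l(s_\xi)+t_\xi$. In particular,
\begin{equation}\label{eq:first}
 n\Lambda_1(\xi)=|\xi|^2-nT\Bigl(\frac{\xi\cdot j}n,\frac\lambda n\Bigr).
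\end{equation}
Every class modulo $2j\Z$ has a representative $j+m$ with $|m\cdot j|\le n$. For it, Lemma~\ref{lem:bands}(i) gives
\begin{equation}\label{eq:second}
 \Lambda_2(j+m)\ge cs_m^2+t_m\ge c\,|m|^2k^{-2}.
\end{equation}
Thus all eigenvalues $\Lambda_l(\xi)$ with $l\ge2$ are at least $ck^{-2}$, except for $\Lambda_2(j)=0$, which belongs to $Z$. It remains to control the first band.

\subsection{Rational points and Gram matrices}
We use two results from number theory. The first is due to Vaughan and Velani \cite[Theorem 1]{VV}; in the form below it also follows from the earlier work of Huxley \cite{Hu}. Let $T_0$ be a $C^2$ function on a compact interval $I$ with $T_0''>0$. Then, for $Y\ge1$ and $0<d<\frac12$,
\begin{multline}\label{eq:VV}
 \#\Bigl\{(n,a,b)\in\Z^3\Bigm|1\le n\le Y,\ \frac an\in I,\ \Bigl|b-nT_0\Bigl(\frac an\Bigr)\Bigr|\le d\Bigr\}\\
 \ll Y^\eps\bigl(dY^2+d^{-1/2}Y\bigr).
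\end{multline}
For $d\ge\frac12$ this bound is trivial.

The second is due to Venkov and Pall \cite{Pa}, see \cite[Theorem 4.8]{Wi}. Let $n,b\ge1$ and $a$ be integers with $a^2<nb$, and let $q^2$ be the largest square dividing $\gcd(n,2a,b)$. Then
\begin{equation}\label{eq:Pall}
 \#\bigl\{(j,\xi)\in\Z^3\times\Z^3\bigm||j|^2=n,\ j\cdot\xi=a,\ |\xi|^2=b\bigr\}\ll q\,(n+b)^\eps.
\end{equation}

To allow $\lambda\ne0$, we need a shifted version of \eqref{eq:VV}.

\begin{lem}\label{lem:shift}
Let $T_0\in C^2(\R)$ satisfy $T_0''>0$, and let $S:\R\to\R$ be Lipschitz. Let $X\ge2$ and $X^{-1}\le d\le1$. Then the number of integer triples $(n,a,b)$ with
\[
 X\le n\le4X,\qquad|a|\le n,\qquad|b-nT_0(a/n)-S(a/n)|\le d
\]
is $\ll X^\eps(dX^2+d^{-1/2}X)$.
\end{lem}

\begin{proof}
Put $\rho:=(d/X)^{1/2}$, so that $X^{-1}\le\rho\le d$. To each triple we assign a point $s\in\rho\Z\cap[-1,1]$ with $|a/n-s|\le\rho$. Consider the linear form
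\[
 \ell_s(n,a,b):=b-nT_0(s)-(a-ns)T_0'(s).
\]
By Taylor's formula, the triples assigned to $s$ satisfy $|\ell_s-S(s)|\le Cd$. We subtract from all of them one with minimal $n$. This gives distinct elements of
\[
 B_s:=\bigl\{(n,a,b)\in\Z^3\bigm|0\le n\le3X,\ |a-ns|\le8X\rho,\ |\ell_s|\le2Cd\bigr\}.
\]
So it suffices to bound $\sum_s\#B_s$.

The points with $n\le8X\rho$ contribute $O(\rho^{-1}(X\rho)^2)=O(dX^2)$. Now let $8X\rho\le Y\le3X$, and consider a point of $B_s$ with $Y<n\le2Y$. It satisfies $|a/n-s|\le8X\rho/Y\le1$. Hence it belongs to $O(X/Y)$ of the sets $B_s$, and
\[
 |b-nT_0(a/n)|\ll d+Y(X\rho/Y)^2\ll dX/Y.
\]
By \eqref{eq:VV} with $I=[-2,2]$, these points contribute
\[
 \ll\frac XY\,X^\eps\bigl(dXY+d^{-1/2}Y\bigr)=X^\eps\bigl(dX^2+d^{-1/2}X\bigr).
\]
We conclude by summing over $O(\log X)$ dyadic values of $Y$.
\end{proof}

\begin{prop}\label{prop:nonres}
For almost all $j\in\Z^3$, the following holds for every $\xi\in\Z^3$:
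\begin{itemize}
\item[(N1)] $|\Lambda_1(\xi)|\ge k^{-3-\eta}$;
\item[(N2)] if $|\Lambda_1(\xi)|\le k^{-2-\gamma}$, then $\dist(s_\xi,\frac12+\Z)\ge k^{2\eta-1}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $K$ be large. The number of $j\in\cS_K$ for which $n$ is divisible by a square $q^2>K^\eta$ is
\[
 \ll\sum_{q>K^{\eta/2}}\frac{K^2}{q^2}\,K^{1+\eps}\ll K^{3-\eta/2+\eps}.
\]
We discard these vectors.

Suppose that a remaining $j\in\cS_K$ violates (N1) or (N2) for some $\xi$. Both conditions depend only on $\xi$ modulo $2j\Z$, so we may assume that $|s_\xi|\le1$. Put $a:=j\cdot\xi$ and $b:=|\xi|^2$. Since $t_\xi=-E_1(s_\xi)+o(1)$ is positive and bounded, we have $a^2<nb$ and $b\le Cn$. By \eqref{eq:Pall}, each triple $(n,a,b)$ arises from $O(K^{\eta/2+\eps})$ vectors $j$. It therefore suffices to show that only $O(K^{3-\eta+\eps})$ triples arise.

\medbreak
\noindent\textit{Case 1: (N1) fails.}
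Let $T_0:=T(\cdot,0)$ and $S:=\lambda\,\partial_\tau T(\cdot,0)$. By \eqref{eq:first} and Taylor's formula in $\tau$,
\[
 |b-nT_0(a/n)-S(a/n)|\le K^{-1-\eta}+CK^{-2}\le2K^{-1-\eta}.
\]
We apply Lemma~\ref{lem:shift} with $X=K^2$. Since $\eta\le\frac18$, the number of triples is
\[
 \ll K^\eps\bigl(K^{3-\eta}+K^{(5+\eta)/2}\bigr)\ll K^{3-\eta+\eps}.
\]

\medbreak
\noindent\textit{Case 2: (N2) fails.}
Fix $n$ and put $F(a):=nT(a/n,\lambda/n)$. Then $|b-F(a)|\le K^{-\gamma}$, so $a$ determines $b$. Moreover, $a$ lies in one of two intervals $J$ of length $O(K^{1+2\eta})$, centered at $\pm n/2$. By Lemma~\ref{lem:bands}(iii), $F''$ is comparable to $K^{-2}$. Van der Corput's second derivative test \cite[Theorem 2.2]{GK} thus gives
\[
 \Bigl|\sum_{a\in J}e^{2\pi irF(a)}\Bigr|\ll K^{2\eta}r^{1/2}+Kr^{-1/2}\qquad\text{for }r\ge1.
\]
Let $R:=\lfloor K^\gamma/2\rfloor$. Using the Fej\'er kernel of order $R$ as a majorant, we obtain
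\begin{align*}
 \#\{a\in J\mid\dist(F(a),\Z)\le K^{-\gamma}\}
 &\ll\frac1R\sum_{0\le r<R}\Bigl|\sum_{a\in J}e^{2\pi irF(a)}\Bigr|\\
 &\ll K^{1+2\eta-\gamma}+K^{2\eta+\gamma/2}+K^{1-\gamma/2}.
\end{align*}
Since $\gamma=4\eta\le\frac12$, this is $O(K^{1-2\eta})$. Summation over $n\le4K^2$ gives $O(K^{3-2\eta})$ triples.
\end{proof}

\section{The forced equation}\label{sec:forced}

In this section, $j$ is large and satisfies (N1) and (N2). In particular, the kernel of $L$ is spanned by $Z$. We let $Q$ be the orthogonal projection onto $Z^\perp$. All constants are unchanged if $h$ is replaced by one of its translates.

\subsection{An approximate solution}
We first treat $x$ and $\theta=j\cdot x$ as independent variables. Let $\cA$ be the Banach algebra of real functions
\[
 w(x,\theta)=\sum_{m\in\Z^3}e^{im\cdot x}w_m(\theta),\qquad w_m\in C(\R/2\pi\Z),
\]
with finite norm $\|w\|_\cA:=\sum_m(1+|m|)^{8/\eta}\|w_m\|_\infty$. We put $\widetilde w(x):=w(x,j\cdot x)$. We also write $w=w^{\rm p}+w^{\rm a}$ for the decomposition into a $\pi$-periodic and an antiperiodic function of $\theta$.

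\begin{lem}\label{lem:approx}
There is $w\in\cA$, with $w_m=0$ for $|m|>k^\eta$, such that $\widetilde w\in H^2\cap Z^\perp$ and
\[
 \|w\|_\cA\le C\zeta,\qquad\|w^{\rm a}\|_\cA\le Ck^{1+\eta}\zeta^2,\qquad
 \|Q(\cF(\Phi+\widetilde w)-\zeta h)\|_2\le Ck^{-8}.
\]
Moreover, $\widetilde w\in H^2$ varies continuously when $h$ is translated.
\end{lem}

\begin{proof}
We have $L(e_m\psi(j\cdot x))=e_m\,(H_m\psi)(j\cdot x)$, where
\[
 H_m:=(-i\partial_\theta+s_m)^2+t_m-W\qquad\text{on $2\pi$-periodic functions.}
\]
The eigenvalues of $H_m$ are $\Lambda_l(m)$ on $\pi$-periodic functions and $\Lambda_l(j+m)$ on antiperiodic functions. The kernel of $H_0$ is spanned by the normalized multiple $\chi_0$ of $\varphi'$, and the other eigenvalues of $H_0$ have modulus at least $c$.

Let $0<|m|\le k^\eta$. Then $H_m-H_0=O(|m|/k)$ as a map from $H^2$ to $L^2$. So $H_m$ has exactly one small eigenvalue, namely $\Lambda_2(j+m)$, which is at least $c|m|^2k^{-2}$ by \eqref{eq:second}. It has a normalized antiperiodic eigenfunction $\chi_m=\chi_0+O(|m|/k)$ in $H^2$. On $\chi_m^\perp$, the inverse of $H_m$ is uniformly bounded from $L^2$ to $H^2$.

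We define an operator $\cG$ on $\cA$ by
\[
 (\cG w)_m:=H_m^{-1}w_m\ \text{ for }|m|\le k^\eta,\qquad(\cG w)_m:=0\ \text{ for }|m|>k^\eta.
\]
Here $H_0^{-1}$ is the inverse on $\chi_0^\perp$, extended by zero on $\chi_0$. The operator $\cG$ preserves real, $\pi$-periodic and antiperiodic functions. Since $\chi_0$ is odd, we have $|\langle\psi,\chi_m\rangle_{L^2}|\le C|m|k^{-1}\|\psi\|_\infty$ for every even $\psi$. Consequently,
\begin{equation}\label{eq:G}
 \|\cG w\|_\cA\le
 \begin{cases}
 Ck^2\|w\|_\cA&\text{for all }w,\\
 Ck\|w\|_\cA&\text{if $w$ is even in $\theta$,}\\
 C\|w\|_\cA&\text{if $w$ is $\pi$-periodic in $\theta$.}
 \end{cases}
\end{equation}
Moreover, $H_m^{-1}1=H_0^{-1}1+O(k^{\eta-1})$, and $H_0^{-1}1$ is even. So $\cG h$ is even in $\theta$ up to an error $O(k^{\eta-1})$ in $\cA$.

Let $b_2:=\frac12g''(\varphi)$ and $b_3:=\frac16g'''(\varphi)$. Since $k^2\zeta\to0$, the contraction principle and \eqref{eq:G} give a solution of
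\begin{equation}\label{eq:fixed}
 w=\cG(\zeta h+b_2w^2+b_3w^3)
\end{equation}
with $\|w\|_\cA\le C\zeta$. It varies continuously when $h$ is translated.

The $\pi$-periodic part of \eqref{eq:fixed} gives $w^{\rm p}=\zeta\cG h+O(\zeta^2)$. Since $b_2$ is even and antiperiodic, we have
\[
 (b_2w^2)^{\rm a}=b_2(w^{\rm p})^2+b_2(w^{\rm a})^2,
\]
and $b_2(w^{\rm p})^2$ is even up to an error $O(k^{\eta-1}\zeta^2)$. The antiperiodic part of \eqref{eq:fixed} therefore gives
\[
 \|w^{\rm a}\|_\cA\le Ck\zeta^2+Ck^2\bigl(k^{\eta-1}\zeta^2+\zeta\|w^{\rm a}\|_\cA+\zeta^3\bigr).
\]
The bound for $w^{\rm a}$ follows.

No $m$ with $0<|m|\le k^\eta$ is an integer multiple of $j$, and $w_0\perp\varphi'$. Hence $\widetilde w\perp Z$. By \eqref{eq:fixed}, the function $\cF(\Phi+\widetilde w)-\zeta h$ is the sum of a multiple of $Z$ and two error terms. The first consists of the discarded modes $|m|>k^\eta$, and it is $O(k^{-8})$ by the choice of the norm of $\cA$. The second is the remainder in the cubic Taylor expansion of $g(\Phi+\widetilde w)$. If $p\ge5$, then $g'''$ is locally Lipschitz, and the remainder is $O(\zeta^4)=O(k^{-8})$. If $4\le p<5$, then $\gamma>\frac13$, and the remainder is $O(\zeta^3)=O(k^{-8})$.
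\end{proof}

\subsection{Invertibility of the perturbed linearization}
We use the norm $\|z\|_*:=\|(1-k^{-2}\Delta)z\|_2$ on $H^2(\T^3)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:sob}
 \|z\|_\infty\le Ck^{3/2}\|z\|_*.
\end{equation}
The operator $\cF'(\Phi+\widetilde w)$ differs from $L$ by a potential of size $\zeta$, which is much larger than the gap in (N1). This is where (N2) is needed.

\begin{prop}\label{prop:inverse}
The operator $Q\cF'(\Phi+\widetilde w):H^2\cap Z^\perp\to Z^\perp$ is invertible, and
\[
 \|z\|_*\le Ck^{3+\eta}\|Q\cF'(\Phi+\widetilde w)z\|_2\qquad\text{for }z\in H^2\cap Z^\perp.
\]
\end{prop}

\begin{proof}
We write $\cF'(\Phi+\widetilde w)=L-V-V_1$ with $V:=g''(\Phi)\widetilde{w^{\rm p}}$. By Lemma~\ref{lem:approx},
\[
 \|V\|_\infty\le C\zeta,\qquad\|V_1\|_\infty\le Ck^{1+\eta}\zeta^2.
\]
Since $g''(\varphi)w^{\rm p}$ is antiperiodic, multiplication by $V$ maps $X_\xi$ into the sum of the spaces $X_{\xi+j+m}$ with $|m|\le k^\eta$.

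Let $P$ be the spectral projection of $L$ for the eigenvalues $\Lambda$ with $0<|\Lambda|\le k^{-2-\gamma}$, and let $P':=Q-P$. By \eqref{eq:second} and the sentence following it, each such eigenvalue is of the form $\Lambda_1(\xi)$. For such a $\xi$, we have $t_\xi=-E_1(s_\xi)+O(k^{-2})\in[c/2,C]$. If $\xi'=\xi+j+m$ with $|m|\le k^\eta$, then
\[
 s_{\xi'}=s_\xi+1+O(k^{\eta-1}),\qquad t_{\xi'}=t_\xi+O(k^{\eta-1}).
\]
Hence Lemma~\ref{lem:bands}(ii) and (N2) give
\[
 |\Lambda_1(\xi')|\ge|E_1(s_\xi+1)-E_1(s_\xi)|-Ck^{\eta-1}\ge ck^{2\eta-1}-Ck^{\eta-1}\ge k^{-1}.
\]
Also $\Lambda_l(\xi')\ge t_{\xi'}\ge c/4$ for $l\ge2$. So the range of $VP$ lies in the spectral subspace on which $|L|\ge k^{-1}$. It follows that
\begin{equation}\label{eq:blocks}
 VP=P'VP,\qquad\|L^{-1}VP\|\le Ck\zeta.
\end{equation}
Moreover, $\|L^{-1}P'\|\le k^{2+\gamma}$, so that $\|L^{-1}P'V\|\le Ck^{-\gamma}\le\frac12$.

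Now let $z\in H^2\cap Z^\perp$ and $y:=Q(L-V)z$. Applying $L^{-1}P'$ to $y$ and using \eqref{eq:blocks}, we get
\[
 \|P'z\|_2\le2k^{2+\gamma}\|y\|_2+Ck\zeta\|Pz\|_2.
\]
Applying $P$ to $y$ and using $PVP=0$ and (N1), we then get
\[
 k^{-3-\eta}\|Pz\|_2\le\|y\|_2+C\zeta\|P'z\|_2\le2\|y\|_2+Ck\zeta^2\|Pz\|_2.
\]
We have
\[
 k^{3+\eta}\cdot k^{1+\eta}\zeta^2=k^{2\eta-4\gamma}\to0.
\]
So the last term can be absorbed, and $\|z\|_2\le Ck^{3+\eta}\|y\|_2$. For the same reason, this estimate persists if $y$ is replaced by $y_1:=Q(L-V-V_1)z$. Finally, $Lz=y_1+Q(V+V_1)z$, which gives the bound for $\|z\|_*$. Invertibility follows by self-adjointness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:forced}}
We look for a solution $v=\Phi+\widetilde w+z$ of
\begin{equation}\label{eq:projected}
 Q(\cF(v)-\zeta h)=0,\qquad v-\Phi\in H^2\cap Z^\perp.
\end{equation}
Put $v_0:=\Phi+\widetilde w$ and $N(z):=g(v_0+z)-g(v_0)-g'(v_0)z$. Then \eqref{eq:projected} reads
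\[
 z=\bigl(Q\cF'(v_0)\bigr)^{-1}Q\bigl(\zeta h-\cF(v_0)+N(z)\bigr).
\]
By Lemma~\ref{lem:approx} and Proposition~\ref{prop:inverse}, the right-hand side has norm $O(k^{-5+\eta})$ at $z=0$. On a ball $\{\|z\|_*\le C_2k^{-5+\eta}\}$, we have $\|z\|_\infty=O(k^{-7/2+\eta})$ by \eqref{eq:sob}. So the Lipschitz constant of the right-hand side on this ball is
\[
 O(k^{3+\eta}k^{-7/2+\eta})=O(k^{-1/4}).
\]
For a suitable $C_2$, the contraction principle thus gives a solution of \eqref{eq:projected} with $\|v-\Phi\|_\infty\le Ck^{-2}$.

To solve the remaining scalar equation, we apply this construction to all translates $h_y:=h(\cdot+y)$, $y\in\T^3$. We obtain functions $v_y$ and numbers $\vartheta(y)$ with
\begin{equation}\label{eq:multiplier}
 \cF(v_y)-\zeta h_y=\vartheta(y)Z,\qquad v_y-\Phi\perp Z.
\end{equation}
The map $y\mapsto v_y\in H^2$ is continuous. By the bound for the Lipschitz constant, $Q\cF'(v_y)$ is invertible on $H^2\cap Z^\perp$, so this map is of class $C^1$. Consider
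\[
 e(y):=\int_{\T^3}\Bigl(\frac{|\nabla v_y|^2}{2k^2}-\frac\tau2v_y^2-\frac{|v_y|^p}p-\zeta h_yv_y\Bigr)\intd x.
\]
The $y$-derivatives of $v_y$ are orthogonal to $Z$. Hence, by \eqref{eq:multiplier},
\[
 \nabla e(y)=-\zeta\int_{\T^3}v_y\nabla h_y\intd x=\zeta\int_{\T^3}h_y\nabla v_y\intd x.
\]
Let $y$ be a minimum point of $e$ on $\T^3$. We multiply \eqref{eq:multiplier} by $j\cdot\nabla v_y$ and integrate. The term $\cF(v_y)$ contributes zero by translation invariance, and the term $\zeta h_y$ contributes zero because $\nabla e(y)=0$. Therefore
\begin{align*}
 0=\vartheta(y)\int_{\T^3}Z\,j\cdot\nabla v_y\intd x
 &=-n\vartheta(y)\int_{\T^3}\varphi''(j\cdot x)v_y\intd x\\
 &=n\vartheta(y)\bigl(\|Z\|_2^2+O(k^{-2})\bigr).
\end{align*}
Since $\|Z\|_2$ is bounded away from zero, we conclude that $\vartheta(y)=0$.

Consequently, $u_j(x):=k^{2\gamma}v_y(x-y)$ solves \eqref{eq:forced}, and it is a classical solution by elliptic regularity. Since $\varphi=\varphi_0+O(k^{-2})$, it satisfies the stated estimate with $\phi_j=-j\cdot y$. By Proposition~\ref{prop:nonres}, the construction applies to almost all $j\in\Z^3$. As $\|u_j\|_\infty\to\infty$, infinitely many of these solutions are distinct. \qed

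\end{document}
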